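\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\1}{\sqrt{-1}\,}
\newcommand{\ii}{\mathbf i}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\comass}{\operatorname{comass}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ch}{\operatorname{Ch}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The classification of $Sp(n)$-invariant calibrations}
\author{Claude}
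\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the comass of every homogeneous polynomial in the three
K\"ahler forms of a hyperk\"ahler manifold. This classifies the
$Sp(n)$-invariant calibrations in all degrees and dimensions, and solves
a problem of Grantcharov and Verbitsky. We also find all faces of these
calibrations: a face is complex, or is built from a special isotropic
plane, or from a single Cayley plane. On an HKT manifold with holonomy in
$SL(n,\HH)$, every harmonic polynomial of degree at most $n$ bounded by $1$
on the sphere gives a calibration for a conformally changed metric. We
determine exactly which metrics can replace the HKT one in this
construction.
\end{abstract}

\tableofcontents

\section{Introduction}

A calibration, in the sense of Harvey and Lawson \cite{HL}, is a closed
form of comass at most $1$. On a manifold with special holonomy the
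parallel forms are given by invariant theory, and they are closed. The
difficulty is to compute their comass, which is a maximum over a
Grassmannian of large dimension.

For holonomy $Sp(n)$, the parallel forms of degree $2k$ are
\[
 \phi_P:=\frac1{k!}P(\omega_I,\omega_J,\omega_K),
\]
where $P$ is a homogeneous polynomial of degree $k$ on $\R^3$. The case
$k=1$ is Wirtinger's inequality, and Bryant and Harvey \cite{BrH} settled
the case $k=2$. In higher degrees, particular families were known: the
powers of a K\"ahler form, the powers of
$\omega_I^2+\omega_J^2+\omega_K^2$ (Berger \cite{Ber}), the special
isotropic forms (\cite{BrH}; see also \cite[Theorem A.6]{AKM}), and the
holomorphic Lagrangian, isotropic and coisotropic calibrations of
Grantcharov and Verbitsky \cite{GV}. The introduction to \cite{GV} asks for
a classification of all calibrations $\phi_P$. As far as we know, this has
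remained open in every degree $6\le 2k\le 4n-6$.

\medskip

We solve this problem in Section \ref{sec:comass}. In quaternionic
dimension $n$, the answer (Theorem \ref{thm:comass}) is
\[
 \boxed{\ \comass(\phi_P)=\max_{\max(0,k-n)\le j\le k/2}\ \
 \max_{a\in S^2}\ \frac{(k-2j)!}{k!}\,\bigl|\Delta^jP(a)\bigr|\ }
\]
where $\Delta$ is the Laplacian of $\R^3$. The inequalities listed above are
special cases. The formula also gives new calibrations, such as
\begin{equation}\label{eq:cheb}
 \sum_{l}\frac{(-1)^l}{(k-2l)!\,(2l)!}\,
 \omega_I^{k-2l}\wedge(\omega_J^2+\omega_K^2)^l ,\qquad k\le n,
\end{equation}
which corresponds to a Chebyshev polynomial and extends the Cayley form to
all even degrees up to $2n$.

The proof starts from the observation that an even-dimensional real
subspace of $\HH^n$, or else its orthogonal complement, contains a complex
line for some induced complex structure. This allows an induction on $n$,
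which ends with Banach's theorem on symmetric multilinear forms. The
inductive step uses the canonical form of a plane relative to a splitting,
a standard tool from \cite[Section II.7]{HL}. An induction over quaternionic
lines was used for the special isotropic form in \cite{AKM}.

\medskip

In Section \ref{sec:faces} we list the faces of every invariant
calibration (Theorem \ref{thm:faces}). Only three types occur. The two
non-complex types require an iterated Laplacian of $P$ to agree with a
multiple of $\Re w^m$ on some plane. Outside of this case, every connected
calibrated submanifold is complex for one fixed induced complex structure
(Theorem \ref{thm:rigid}). We do not classify the submanifolds of the two
remaining types, which include the special Lagrangian and Cayley ones.

\medskip

Section \ref{sec:sl} concerns $SL(n,\HH)$-manifolds. Given an HKT metric,
\cite[Theorem 6.4]{GV} provides a coisotropic calibration of degree $2n+2i$
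for each induced complex structure. We find all calibrations in the linear
span of these forms, and the exact condition on the metric under which the
forms are closed (Theorem \ref{thm:sl}). An example shows that for $0<i<n$
the hypothesis on the metric cannot simply be dropped, even if arbitrary
calibrations are allowed.

\section{Preliminaries}

\subsection{Invariant forms and their faces}

We identify an oriented plane in a Euclidean space with its unit
decomposable polyvector. An oriented $0$-dimensional plane is a sign.

\begin{definition}
The {\bf comass} of a form $\phi$ is its maximum on oriented planes. An
oriented plane where the maximum is attained is a {\bf face} of $\phi$. A
submanifold is {\bf calibrated} by a calibration $\phi$ if $\phi$ equals $1$
on all its oriented tangent planes.
\end{definition}

Let $(E,I,J,K,g)$ be a quaternionic Hermitian space, $\dim_\HH E=n$. For
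$u\in\R^3$ put $I_u=u_1I+u_2J+u_3K$ and $\omega_u=g(I_u\cdot,\cdot)$. We
write $\ii=(1,0,0)$, so that $I_\ii=I$. If $(a,a',a'')$ is a positive
orthonormal basis of $\R^3$, then $\Omega_a=\omega_{a'}+\1\omega_{a''}$ is a
complex symplectic form on $(E,I_a)$. It is determined by $a$ up to a phase.
A subspace is {\bf complex} if it is preserved by $I_a$ for some $a\in S^2$.

We call a form {\bf invariant} if it is $Sp(n)$-invariant. By classical
invariant theory, the invariant forms are the polynomials in
$\omega_I,\omega_J,\omega_K$ (see \cite{Fu}). Two operations will be used
repeatedly.

\begin{description}
\item[Duality.] The form $*\phi$ is invariant and has the same comass as
$\phi$. Its faces are the orthogonal complements of the faces of $\phi$.
\item[Contraction.] Let $E=E_1\oplus E_2$ be an orthogonal sum of
quaternionic subspaces, and $\xi_1$ an oriented plane in $E_1$. Then
$\phi(\xi_1\wedge\cdot)$ is an invariant form on $E_2$ of comass at most
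$\comass(\phi)$. It vanishes when $\dim\xi_1$ is odd, because
$-1\in Sp(E_1)$.
\end{description}

\subsection{The polynomial of a plane}

For a homogeneous polynomial $P$ of degree $k$ on $\R^3$ and $0\le j\le k/2$,
put
\[
 P_j:=\frac{(k-2j)!}{k!}\Delta^jP,\qquad \|P_j\|:=\max_{S^2}|P_j|.
\]
Let $T_j$ be the symmetric $(k-2j)$-linear form with
$T_j(a,\dots,a)=P_j(a)$. Then $T_{j+1}$ is the trace of $T_j$ over two
arguments. We call $j$ {\bf admissible} if $\max(0,k-n)\le j\le k/2$.

To an oriented $2k$-plane $\xi$ we attach the polynomial
$f_\xi(u):=\omega_u^k(\xi)/k!$. Its derivatives of order $k$ are the values
on $\xi$ of the monomials in $\omega_I,\omega_J,\omega_K$. Hence
$\phi_P(\xi)=\langle P,f_\xi\rangle$, where
$\langle P,f\rangle:=P(\partial)f/k!=f(\partial)P/k!$. In particular,
\begin{equation}\label{eq:pair}
 \bigl\langle P,\ |u|^{2j}(a_1\cdot u)\cdots(a_{k-2j}\cdot u)\bigr\rangle
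 =T_j(a_1,\dots,a_{k-2j}).
\end{equation}
If $\xi_1,\xi_2$ are even-dimensional planes in orthogonal quaternionic
subspaces, then $f_{\xi_1\wedge\xi_2}=f_{\xi_1}f_{\xi_2}$.

\begin{definition}
A {\bf block} is one of the following planes, where $v$ is a unit vector
and $a,b\in S^2$.
\begin{itemize}
\item The zero subspace of $\HH v$, with $f=1$.
\item A complex line $\ell_a=v\wedge I_av$ in $\HH v$, with $f=a\cdot u$.
\item The quaternionic line $v\wedge Iv\wedge Jv\wedge Kv$, with $f=|u|^2$.
\item A {\bf tilted plane of type $(a,b)$} in $\HH v\oplus\HH p$, that is,
\[
 v\wedge I_av\wedge(ce+sp)\wedge(cI_ae+sI_bp).
\]
Here $c,s>0$, $c^2+s^2=1$, the vector $e\in\HH v$ is a unit vector
orthogonal to $v$ and $I_av$, and $p$ is a unit vector orthogonal to
$\HH v$. Expanding the product gives
\begin{equation}\label{eq:tilted}
 f=c^2|u|^2+s^2(a\cdot u)(b\cdot u).
\end{equation}
\end{itemize}
A {\bf sum of blocks} is the direct sum of blocks whose ambient
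quaternionic subspaces form an orthogonal decomposition of $E$. It may
carry either orientation.
\end{definition}

Every oriented $2$-plane in a quaternionic line is some $\ell_a$. A tilted
plane of type $(a,a)$ is $I_a$-complex.

\subsection{Symmetric multilinear forms on $\R^3$}

The norm of a multilinear form is the maximum of its absolute value on
unit vectors. Banach's theorem \cite{Ba} says that for a symmetric form
this maximum is attained on the diagonal. Thus $T_j$ has norm $\|P_j\|$.
To study faces we need the case of equality, due to Carando and
Rodr\'iguez.

\begin{lemma}\label{lem:plane}
Let $T$ be a symmetric $m$-linear form on $\R^3$ of norm at most $1$, and
suppose that $T(a_1,\dots,a_m)=1$ for unit vectors which are not all
collinear. Then the $a_i$ span a $2$-plane $\Pi$. Identifying $\Pi$
isometrically with $\C$, we have
\[
 T(w_1,\dots,w_m)=\Re(\bar a_1\cdots\bar a_m\,w_1\cdots w_m),
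 \qquad w_i\in\Pi.
\]
\end{lemma}

\begin{proof}
The first assertion is trivial for $m=2$, and is \cite[Theorem 1.1]{CR} for
$m\ge3$. By \cite[Lemma 1.6]{CR}, two symmetric forms of norm $1$ which
equal $1$ at $(a_1,\dots,a_m)$ coincide on $\Pi$. The right hand side is
such a form.
\end{proof}

For $\nu\in S^2$ put $z=\nu\cdot u$ and $\rho=|u-z\nu|$. The {\bf Chebyshev
polynomial with axis $\nu$} is
\[
 \Ch_{m,\nu}(u):=\Re(z+\1\rho)^m .
\]
For the role of these polynomials in the theory of tensor norms, see
\cite{AKU}.

\begin{lemma}\label{lem:cheb}
We have $\|\Ch_{m,\nu}\|=1$, and $\|(\Ch_{m,\nu})_j\|=\frac1{2j-1}$ for
$1\le j\le m/2$.
\end{lemma}

\begin{proof}
On the sphere $\Ch_{m,\nu}=\cos m\theta$, where $z=\cos\theta$. In
cylindrical coordinates,
\[
 (\Ch_{m,\nu})_1=-\frac{\Im(z+\1\rho)^{m-1}}{(m-1)\rho}
 =-\frac12\int_{-1}^1(z+\1t\rho)^{m-2}\,dt .
\]
Let $x,y$ be orthonormal coordinates on $\nu^\perp$. A coordinate function
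is uniformly distributed on $S^2$, so the last expression equals
$-\Av_{v\in S^2}\,l_v^{m-2}$, where $l_v=z+\1(v_1x+v_2y)$. Since
$\Delta l_v^d=d(d-1)v_3^2\,l_v^{d-2}$, we get
\[
 (\Ch_{m,\nu})_j=-\Av_{v\in S^2}\,v_3^{2j-2}\,l_v^{m-2j}.
\]
On the sphere $|l_v|\le1$, and $l_v(\nu)=1$. The average of $v_3^{2j-2}$ is
$1/(2j-1)$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $T$ be a symmetric $m$-linear form of norm at most $1$, and let
$d_1,\dots,d_{m-2},a,b$ be unit vectors. Suppose that
$B:=T(d_1,\dots,d_{m-2},\cdot,\cdot)$ satisfies $B(a,b)=\tr B=1$. Then one
of the following holds.
\begin{description}
\item[(i)] $a=b$, and $d_i=\pm a$ for all $i$.
\item[(ii)] For some $\nu\in S^2$, the polynomial of $T$ is
$\pm\Ch_{m,\nu}$, and $d_i=\pm\nu$ for all $i$.
\end{description}
\end{lemma}

\begin{proof}
As an operator, $B$ has eigenvalues in $[-1,1]$, and $Ba=b$, $Bb=a$.
Suppose that $-1$ is not an eigenvalue. Then $a=b$. If some $d_i\ne\pm a$,
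Lemma \ref{lem:plane} shows that $B$ is traceless on a $2$-plane containing
$a$. Then $B(a',a')=-1$ for a unit vector $a'$ in this plane, which is
impossible. This gives (i).

Now suppose that $B\nu=-\nu$, $|\nu|=1$. Since $\tr B=1$, the operator $B$
is the identity on $\nu^\perp$. Fix $i$, and let $S$ be the trilinear form
obtained from $T$ by inserting all $d_l$ with $l\ne i$. For a unit vector
$x\perp\nu$, the functional $S(\cdot,x,x)$ has norm at most $1$ and equals
$1$ at $d_i$. So it is the scalar product with $d_i$. Polarizing,
\[
 S(w,x,y)=(d_i\cdot w)(x\cdot y),\qquad x,y\in\nu^\perp .
\]
For orthonormal $x,y\in\nu^\perp$ this gives
$d_i\cdot y=S(y,x,x)=S(x,x,y)=0$. Hence $d_i=\pm\nu$.

It follows that $T(\nu,\dots,\nu,\cdot,\cdot)=-\epsilon B$ for a sign
$\epsilon$. This proves (ii) for $m=2$. For $m\ge3$, we have
$T(\nu,\dots,\nu,x,x)=-\epsilon$ for each unit $x\perp\nu$. By Lemma
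\ref{lem:plane}, the polynomial of $T$ takes the value
$\epsilon\Re(z+\1\rho)^m$ at $z\nu+\rho x$.
\end{proof}

\section{Calibrations on hyperk\"ahler manifolds}\label{sec:comass}

\subsection{Complex lines in a face}

\begin{lemma}\label{lem:line}
A real subspace $V\subset E$ of dimension $2k\ge2n>0$ contains a complex
line.
\end{lemma}

\begin{proof}
We need $a\in S^2$ with $V\cap I_aV\ne0$. If $k>n$, any $a$ will do. Let
$k=n$, and let $\xi$ be an orientation of $V$. The polynomial $f_\xi$ is
homogeneous of positive degree, so it has a zero on the conic
$\{u\cdot u=0\}\subset\C P^2$. This zero can be written as $a'+\1a''$ with
$a',a''$ real and orthonormal. For $a=a'\times a''$ we obtain
$\Omega_a^n(\xi)=0$. But $\Omega_a^n$ is a complex volume form on $(E,I_a)$.
Hence a real basis of $V$ is linearly dependent over $\C$, and
$V\cap I_aV\ne0$.
\end{proof}

\begin{lemma}\label{lem:join}
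Let $\phi$ be an invariant form of comass $1$ and degree $2k\ge4$. Let
$\xi$ be a face containing $v$ and $I_av$, where $|v|=1$. Put $L=\HH v$ and
$\tau=v\wedge Iv\wedge Jv\wedge Kv$. Then
\[
 \xi=v\wedge I_av\wedge(ce+sp_1)\wedge(cI_ae+sp_2)\wedge\eta .
\]
Here $c,s\ge0$, $c^2+s^2=1$, the unit vector $e\in L$ is orthogonal to $v$
and $I_av$, and $\eta$ is an oriented plane in $L^\perp$. When $s>0$, the
vectors $p_1,p_2\in L^\perp$ are orthonormal and orthogonal to $\eta$.

If $c>0$, then $\tau\wedge\eta$ is a face. If $s>0$, then
$v\wedge I_av\wedge p_1\wedge p_2\wedge\eta$ is a face.
\end{lemma}

\begin{proof}
Let $V_0$ and $L_0$ be the orthogonal complements of $\langle v,I_av\rangle$
in $\xi$ and in $L$. Take the singular value decomposition of the
projection $V_0\to L_0$. It gives an orthonormal basis $x_1,\dots,x_{2k-2}$
of $V_0$ which projects to $c_1e_1,c_2e_2,0,\dots,0$, where $0\le c_i\le1$
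and $e_1,e_2$ is an orthonormal basis of $L_0$. Changing the signs of $x_2$
and $e_2$ if necessary, we may assume $e_2=I_ae_1$.

Put $y_i=x_i-c_ie_i$ for $i=1,2$, and
$\eta=\pm x_3\wedge\dots\wedge x_{2k-2}$, with the sign chosen so that
$\xi=v\wedge I_av\wedge x_1\wedge x_2\wedge\eta$. The vectors
$y_1,y_2,x_3,\dots$ lie in $L^\perp$ and are mutually orthogonal, and
$|y_i|=s_i:=\sqrt{1-c_i^2}$. In the expansion of $\xi$, the terms with
exactly three factors in $L$ are annihilated by $\phi$. Therefore
\[
 1=c_1c_2\,\phi(\tau\wedge\eta)+\phi(v\wedge I_av\wedge y_1\wedge y_2\wedge\eta)
 \le c_1c_2+s_1s_2\le1 .
\]
Equality forces $c_1=c_2$ and gives the last two assertions.
\end{proof}

\subsection{The comass formula}

\begin{theorem}\label{thm:comass}
Let $M$ be a hyperk\"ahler manifold, $\dim_\HH M=n$, and let $P$ be a
homogeneous polynomial of degree $k\le2n$ on $\R^3$. At every point of $M$,
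\[
 \comass(\phi_P)=\max_{j\ \mathrm{admissible}}\|P_j\| .
\]
Thus $\phi_P$ is a calibration if and only if $\|P_j\|\le1$ for all
admissible $j$. If the holonomy group is $Sp(n)$, these are all the
parallel calibrations on $M$.
\end{theorem}

\begin{proof}
Call a plane {\bf split} if it is a sum of blocks none of which is tilted.
We show by induction on $n$ that each invariant form $\phi$ of comass $1$
has a split face. For $n=1$ every even-dimensional plane is split.

Let $n\ge2$. The complement of a split plane is split, so by duality we may
assume $k\ge n$. Apply Lemmas \ref{lem:line} and \ref{lem:join} to any face.
We obtain a face $\xi_1\wedge\xi_2$, where $\xi_1$ is a quaternionic line
$L$ or a complex line in $L$, and $\xi_2\subset L^\perp$. The form
$\phi(\xi_1\wedge\cdot)$ on $L^\perp$ is invariant of comass $1$. By
induction it has a split face $\xi_2'$, and $\xi_1\wedge\xi_2'$ is a split
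face of $\phi$.

A split $2k$-plane consists of $j$ quaternionic lines and complex lines
$\ell_{a_1},\dots,\ell_{a_{k-2j}}$. These fit into $E$ exactly when
$j+(k-2j)\le n$, and then the $a_i\in S^2$ can be arbitrary. By
\eqref{eq:pair}, the value of $\phi_P$ on this plane is
$\pm T_j(a_1,\dots,a_{k-2j})$. Banach's theorem completes the proof of the
formula. The last assertion follows from the holonomy principle.
\end{proof}

\subsection{Examples}\label{sub:ex}

Write $u=(z,x,y)$, so that $z$ corresponds to $\omega_I$.

For $P=z^k$ we have $P_j=z^{k-2j}$, which gives Wirtinger's inequality. For
$P=\alpha_1z^2+\alpha_2x^2+\alpha_3y^2$ and $n\ge2$, the conditions are
$|\alpha_i|\le1$ and $|\alpha_1+\alpha_2+\alpha_3|\le1$. This is the result
of \cite{BrH}. For $P=|u|^{2p}$ we have
$\|P_j\|=\frac{2p+1}{2p-2j+1}$. Hence
$(\omega_I^2+\omega_J^2+\omega_K^2)^p$ has comass $(2p+1)!$ for $p\le n$, as
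in \cite{Ber,GV}.

If $P$ is harmonic and $k\le n$, then $\comass(\phi_P)=\|P\|$. The
polynomial $\Re(x+\1y)^k$ gives the special isotropic form. The homogeneous
Legendre polynomial gives the holomorphic isotropic and Lagrangian
calibrations of \cite{GV}. For $P=xyz$ we find that
$\omega_I\wedge\omega_J\wedge\omega_K$ has comass $2/\sqrt3$ when $n\ge3$.

For $P=\Ch_{k,\ii}$, the form $\phi_P$ is \eqref{eq:cheb}. By Lemma
\ref{lem:cheb} it has comass $1$ when $k\le n$. For $k=n=2$ it is
$\frac12(\omega_I^2-\omega_J^2-\omega_K^2)$, the negative of a Cayley form.
We refer to the faces of $\phi_{\Ch_{2,\nu}}$ in a quaternionic $2$-space as
{\bf Cayley planes with axis $\nu$}.

\section{Faces of the invariant calibrations}\label{sec:faces}

For an $I_a$-complex subspace $V$, let $q(V)$ be the quaternionic dimension
of its largest quaternionic subspace, and let $2r(V)$ be the rank of the
complex bilinear form $\Omega_a|_V$.

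\begin{theorem}\label{thm:faces}
Let $\phi_P$ have comass $1$ and degree $2k$. An oriented $2k$-plane $\xi$
is a face of $\phi_P$ if and only if it is of one of the following types.
\begin{description}
\item[(A)] For some $a\in S^2$ and $\epsilon=\pm1$, the plane $\epsilon\xi$
is $I_a$-complex with its complex orientation, and $P_j(a)=\epsilon$ for all
$q(\xi)\le j\le r(\xi)$.
\item[(B)] $\xi=Q\wedge\ell_{a_1}\wedge\dots\wedge\ell_{a_m}$, the vectors
$a_i$ span a $2$-plane $\Pi\cong\C$, and
$P_q(w)=\Re(\bar a_1\cdots\bar a_mw^m)$ for $w\in\Pi$.
\item[(C)] $\xi=\epsilon\,Q\wedge\ell^{(1)}_\nu\wedge\dots\wedge
\ell^{(m-2)}_\nu\wedge\gamma$, where $\gamma$ is a Cayley plane with axis
$\nu$, $\epsilon=\pm1$, and $P_q=\epsilon\Ch_{m,\nu}$.
\end{description}
In (B) and (C), $Q$ is a quaternionic subspace with its standard
orientation, $q=\dim_\HH Q$, $m=k-2q\ge2$, and the factors lie in mutually
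orthogonal quaternionic subspaces.
\end{theorem}

We first prove this for sums of blocks, and then show that every face is a
sum of blocks.

\subsection{Sums of blocks}

\begin{lemma}\label{lem:complex}
An $I_a$-complex subspace $V$ of real dimension $2k$ is a sum of blocks. For
the complex orientation, its polynomial is a convex combination, with
positive weights, of the polynomials $|u|^{2j}(a\cdot u)^{k-2j}$,
$q(V)\le j\le r(V)$. All these $j$ are admissible.
\end{lemma}

\begin{proof}
We may take $a=\ii$ and $\Omega_a=\omega_J+\1\omega_K$. Put $r=r(V)$. By the
unitary normal form of a complex skew matrix, $V$ has a unitary basis
$v_1,\dots,v_k$ with $\Omega_a(v_{2l-1},v_{2l})=t_l\in(0,1]$ for $l\le r$,
and with all other pairs $\Omega_a$-orthogonal. The pairs
$(v_{2l-1},v_{2l})$ and the remaining single vectors then generate mutually
orthogonal quaternionic subspaces. The projection of $v_{2l}$ to
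$\HH v_{2l-1}$ is $t_lJv_{2l-1}$. So the $l$-th pair spans over $\C$ a
quaternionic line if $t_l=1$, and a tilted plane of type $(a,a)$ otherwise.
Thus
\[
 f=(a\cdot u)^{k-2r}\prod_{l=1}^r\bigl(t_l^2|u|^2+(1-t_l^2)(a\cdot u)^2\bigr),
\]
and exactly $q(V)$ of the $t_l$ equal $1$. Finally,
$4q(V)=\dim_\R(V\cap JV)\ge4k-4n$.
\end{proof}

By Lemma \ref{lem:complex}, Theorem \ref{thm:comass} and \eqref{eq:pair}, a
complex plane is a face if and only if it satisfies (A). Planes of type (B)
are faces by \eqref{eq:pair}. Since
$\partial_z\Ch_{m,\nu}=m\Ch_{m-1,\nu}$, every $4$-plane $\gamma$ satisfies
\begin{equation}\label{eq:cayley}
 \langle\Ch_{m,\nu},(\nu\cdot u)^{m-2}f_\gamma\rangle
 =\langle\Ch_{2,\nu},f_\gamma\rangle .
\end{equation}
Hence planes of type (C) are faces as well.

\begin{proposition}\label{prop:blocks}
Let $\xi$ be a face of $\phi_P$, $\comass(\phi_P)=1$, and suppose that $\xi$
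is a sum of blocks. Then $\xi$ is of type (A), (B) or (C). If at least two
blocks are tilted, then for some $a\in S^2$ all blocks are $I_a$-complex,
and each tilted block has type $(a,a)$ or $(-a,-a)$.
\end{proposition}

\begin{proof}
Let $q$ be the number of blocks which are quaternionic lines, and
$m=k-2q$. Counting dimensions gives $q+m\le n$, so $q$ is admissible.
If no block is tilted, then $\pm T_q(a_1,\dots,a_m)=1$, where the
$\ell_{a_i}$ are the complex lines. When the $a_i$ are collinear, $\xi$ is
complex. Otherwise we absorb the sign into $a_1$, and Lemma
\ref{lem:plane} gives (B).

Suppose that some block is tilted. Expand $f_\xi$ using \eqref{eq:tilted}.
Up to an overall sign $\sigma$, we get a convex combination, with positive
weights, of products as in \eqref{eq:pair} with $j\ge q$. By Theorem
\ref{thm:comass}, each product pairs with $\sigma P$ to at most $1$.
Since $\xi$ is a face, each pairs to exactly $1$.

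Choose a tilted block, of type $(a,b)$. Let $d_1,\dots,d_{m-2}$ be the list
of the directions of all complex lines and of both entries of the types of
all other tilted blocks. Then
\[
 \sigma T_q(d_1,\dots,d_{m-2},a,b)=\sigma T_{q+1}(d_1,\dots,d_{m-2})=1,
\]
so Lemma \ref{lem:trace} applies to $\sigma T_q$. If alternative (i) holds
for every choice of the tilted block, we obtain the last conclusion of the
proposition, and $\xi$ is complex.

Otherwise, for some choice, $P_q=\epsilon\Ch_{m,\nu}$ and all $d_i=\pm\nu$.
A second tilted block would produce a product with $j=q+2$, whereas
$\|P_{q+2}\|=1/3$ by Lemma \ref{lem:cheb}. So only one block is tilted. For
a suitable orientation $\gamma$ of this block, $\xi$ has the shape in (C),
and \eqref{eq:cayley} shows that $\gamma$ is a Cayley plane.
\end{proof}

\subsection{Every face is a sum of blocks}

Call a subspace $V\subset E$ {\bf extremal} if, with some orientation, it
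is a face of a nonzero invariant form. Call it {\bf decomposable} if
$V=(V\cap E_1)\oplus(V\cap E_2)$ for an orthogonal decomposition
$E=E_1\oplus E_2$ into nonzero quaternionic subspaces. Both properties pass
to $V^\perp$. By contraction, the summands of an extremal subspace are
extremal. The next proposition therefore completes the proof of Theorem
\ref{thm:faces}.

\begin{proposition}\label{prop:split}
An indecomposable extremal subspace $V\subset E$ is a block. In
particular, $n\le2$.
\end{proposition}

\begin{proof}
The case $n=1$ is clear. Let $n=2$. An extremal $2$-plane is a complex
line, hence decomposable, and by duality so is an extremal $6$-plane. Thus
$\dim V=4$. It contains a complex line by Lemma \ref{lem:line}. For
\emph{any} such line, Lemma \ref{lem:join} has $c,s>0$ and presents $V$ as a
tilted plane.

We now use induction on $n$. Suppose that $n\ge3$ and that $V$ is an
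indecomposable face of a form $\phi$ of comass $1$. By duality we may assume
$\dim V\ge2n$. Apply Lemmas \ref{lem:line} and \ref{lem:join}. After
rotating the triple $I,J,K$, and rotating $v$ in its complex line, the
orientation of $V$ is
\[
 \xi=v\wedge Iv\wedge(cJv+sp_1)\wedge(cKv+sp_2)\wedge\eta .
\]
Here $c,s>0$, because $V$ is indecomposable. Put
$\zeta=p_1\wedge p_2\wedge\eta$, and let $W\subset L^\perp$ be the plane of
$\zeta$. Both $\tau\wedge\eta$ and $v\wedge Iv\wedge\zeta$ are faces. So $W$
is extremal in $L^\perp$. By induction, $W=\bigoplus W_j$ and
$L^\perp=\bigoplus E_j$, where each $W_j\subset E_j$ is an indecomposable
block.

\smallskip
\emph{Step 1: distributing $p_1,p_2$ among the blocks.}
Define a $2$-form on $W$ by $\beta(x,y)=\phi(\tau\wedge *_W(x\wedge y))$,
where $*_W$ is the Hodge star of $W$ oriented by $\zeta$. It has comass at
most $1$, and $\beta(p_1,p_2)=1$. If $x\in W_j$ and $y\in W_l$ with $j\ne l$,
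then $*_W(x\wedge y)$ has odd degree in $E_j$, so $\beta(x,y)=0$. Write
$\beta=g(B\cdot,\cdot)$. Then $B$ is skew, has norm at most $1$ and preserves
each $W_j$. Also $Bp_1=p_2$ and $Bp_2=-p_1$.

It follows that the components of $p_1$ and $p_2$ in $W_j$ are orthogonal
and have the same length $t_j$. If $t_j=0$, then $V$ decomposes along $E_j$.
Hence
\[
 p_1=\sum t_jx_j,\qquad p_2=\sum t_jy_j,\qquad t_j>0,
\]
where $x_j,y_j\in W_j$ are orthonormal and $\beta(x_j,y_j)=1$. In particular
no block is zero.

Write $\zeta=\zeta_j\wedge\zeta^j$, where
$\zeta_j=x_j\wedge y_j\wedge\eta_j$ orients $W_j$ and $\zeta^j$ orients the
sum of the other blocks. We may change the signs of $\eta_j$ and $\zeta^j$
simultaneously. The contraction $\psi_j=\phi(\cdot\wedge\zeta^j)$ is an
invariant form on $L\oplus E_j$ of comass $1$, and
\begin{equation}\label{eq:two}
 \psi_j(v\wedge Iv\wedge\zeta_j)=\psi_j(\tau\wedge\eta_j)=1 .
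\end{equation}
Below we use the fact that a linear function of norm at most $1$ takes the
value $1$ at no more than one unit vector.

\smallskip
\emph{Step 2: no block is a quaternionic line.}
Suppose that $W_j=E_j$, and let $\zeta_j$ be the standard orientation. Then
$\eta_j=\ell_a$ for some $a$, and $\psi_j=\phi_S$ for a cubic $S$. By Theorem
\ref{thm:comass}, $\|S_1\|\le1$, and \eqref{eq:two} reads
$S_1(\ii)=S_1(a)=1$. So $a=\ii$, and therefore $y_j=Ix_j$.

The space $V$ is the orthogonal complement in $L\oplus W$ of the vectors
$sJv-cp_1$ and $sKv-cp_2$. Their projections to $L\oplus E_j$ are
$h=sJv-ct_jx_j$ and $Ih$. The quaternionic line in $L\oplus E_j$ orthogonal
to $\HH h$ is thus contained in $V$. This makes $V$ decomposable, a
contradiction.

\smallskip
\emph{Step 3: some block is tilted.}
Otherwise all blocks are complex lines, say $y_j=I_{d_j}x_j$, and there are
$n-1\ge2$ of them. For $j\ne l$ write
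$\zeta=x_j\wedge y_j\wedge x_l\wedge y_l\wedge\zeta'$. Then
$\phi(\cdot\wedge\zeta')=\phi_S$ on $L\oplus E_j\oplus E_l$, where $S$ is a
cubic with $\|S_1\|\le1$. The equations $\beta(x_j,y_j)=\beta(x_l,y_l)=1$
say that $S_1(d_l)=S_1(d_j)=1$. So all $d_j$ equal the same vector $d$.

Thus $W$ is $I_d$-complex and $\Omega_d$-isotropic, and $p_2=I_dp_1$.
Consequently $\eta$ is orthogonal to $\HH p_1$, and $V$ decomposes along
$L\oplus\HH p_1\ne E$. This is again a contradiction.

\smallskip
\emph{Step 4: the position of a tilted block.}
Let $W_j$ be tilted. By \eqref{eq:two}, $\eta_j$ is a face of an invariant
$2$-form on $E_j$, so $\eta_j=w\wedge I_aw$. Apply the case $n=2$ to this
complex line. Change the signs of $\eta_j$ and $\zeta^j$ if necessary, so
that $\zeta_j$ is the orientation of the resulting tilted plane. Rotating
its last two basis vectors, we get
\[
 x_j=c'e+s'p,\qquad y_j=c'I_ae+s'I_bp,\qquad c',s'>0,
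\]
where $e\in\HH w$ and $p\perp\HH w$. Write $\psi_j=\phi_S$. Since
$\dim_\HH(L\oplus E_j)=3$, both $\|S\|$ and $\|S_1\|$ are at most $1$.
Denoting the polarization of $S$ by the same letter, \eqref{eq:two} becomes
\[
 c'^2S_1(\ii)+s'^2S(\ii,a,b)=1,\qquad S_1(a)=1 .
\]
So $S_1(\ii)=1$ and $a=\ii$. Rotating $w$ in its complex line, we may assume
that $e=Jw$ and $I_ae=Kw$.

\smallskip
\emph{Step 5: the final contradiction.}
Suppose first that this tilted block is the only block. Then $V$ is spanned
by $v,Iv,w,Iw$ and
\[
 cJv+sc'Jw+ss'p,\qquad cKv+sc'Kw+ss'I_bp .
\]
For $v'=sc'v-cw$, the vectors $v',Iv'$ lie in $V$, and $Jv',Kv'$ are
orthogonal to $V$. So $V$ decomposes along $\HH v'$.

Suppose now that there are at least two blocks. By Step 4, each tilted
block has a type $(\ii,b)$. If two of them are tilted, Proposition
\ref{prop:blocks} applied to the face $v\wedge Iv\wedge\zeta$ gives $b=\ii$
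for all tilted blocks. If a block $W_l$ is a complex line, $y_l=I_dx_l$,
then \eqref{eq:two} shows that
\[
 v\wedge Iv\wedge(cJv+sx_l)\wedge(cKv+sy_l)\wedge\eta_l\wedge\zeta^l
\]
is a face. It is a sum of blocks, containing all tilted blocks of $W$ and a
new one of type $(\ii,d)$. Proposition \ref{prop:blocks} gives $d=\ii$, and
$b=\ii$ for all tilted blocks.

In every case, all $W_l$ are $I$-complex and $y_l=Ix_l$. Hence $p_2=Ip_1$,
and $V$ is $I$-complex. Since $n\ge3$, Lemma \ref{lem:complex} shows that
$V$ is decomposable.
\end{proof}

\subsection{Two families of calibrations}

\begin{corollary}\label{cor:harm}
Let $P$ be harmonic of degree $1\le k\le n$, with $\|P\|=1$. Then either $P$
is obtained from $\Re(x+\1y)^k$ by a rotation, or all faces of $\phi_P$ are
complex isotropic. The complex faces are the $I_a$-complex,
$\Omega_a$-isotropic $2k$-planes with $P(a)=\pm1$, oriented according to this
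sign.
\end{corollary}

\begin{proof}
We have $P_j=0$ for $j\ge1$. So $q=r=0$ in (A), and (C) is excluded by Lemma
\ref{lem:cheb}. In case (B), $q=0$ and $P=\Re(\lambda w^k)$ on $\Pi$, with
$|\lambda|=1$. For unit vectors $w_2,\dots,w_k\in\Pi$, the functional
$T_0(\cdot,w_2,\dots,w_k)$ attains its norm on $\Pi$, so it vanishes on
$\Pi^\perp$. Hence the normal derivative of $P$ along $\Pi$ is zero. A
harmonic polynomial is determined by its Cauchy data on a plane. Therefore
$P=\Re(\lambda w^k)$ everywhere, where $w$ is the projection to $\Pi$.
\end{proof}

The next statement interpolates between the isotropic, coisotropic,
trianalytic and K\"ahler calibrations.

\begin{corollary}
For admissible $q_0\le r_0$, there is an invariant calibration of degree
$2k$ whose faces are exactly the $I$-complex $2k$-planes $V$ with
$q(V)\ge q_0$ and $r(V)\le r_0$.
\end{corollary}

\begin{proof}
The polynomials $|u|^{2j}z^{k-2j}$ are linearly independent. By
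\eqref{eq:pair}, some linear combination $R$ of them has $R_j(\ii)=0$ for
$q_0\le j\le r_0$, and $R_j(\ii)=1$ for all other $j$. Put $P=z^k-\delta R$.
On $S^2$, $P_j$ is a function of $z\in[-1,1]$ of the parity of $k$, and it
is $C^1$-close to $z^{k-2j}$. So for small $\delta>0$ we have $|P_j|\le1$.
Equality holds only for $q_0\le j\le r_0$ and, when $2j<k$, only at
$\pm\ii$. Now apply Theorems \ref{thm:comass} and \ref{thm:faces}.
\end{proof}

\subsection{Calibrated submanifolds}

The complex structure in (A) could a priori vary from point to point of a
calibrated submanifold. This does not happen.

\begin{theorem}\label{thm:rigid}
Let $Z$ be a connected smooth submanifold of a hyperk\"ahler manifold,
calibrated by $\phi_P$. If the tangent spaces of $Z$ are complex on a
nonempty open subset, then $Z$ is a complex submanifold for one induced
complex structure.

In particular, this conclusion holds for all connected calibrated
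submanifolds, unless some $P_q$ with $q$ admissible and $m=k-2q\ge2$
restricts to $\Re(\lambda w^m)$, $|\lambda|=1$, on some $2$-plane.
\end{theorem}

\begin{proof}
The metric is Ricci-flat and $Z$ is minimal, so both are real analytic. It
is therefore enough to find a fixed complex structure on some open subset of
$Z$. Choose a small ball $U\subset Z$ on which the tangent spaces are
complex and $q=q(T_xZ)$ is constant. Put $m=k-2q$. If $m=0$, any induced
structure will do.

Otherwise $T_xZ$ is $I_{a(x)}$-complex for a vector $a(x)$ which is unique
up to sign. We can choose it smoothly, since it spans the kernel of the
linear map $u\mapsto(I_u|_{T_xZ})^\perp$, which has constant rank. By (A),
$P_q(a(x))$ is a constant sign $\epsilon$. If $m=1$, this determines $a(x)$.

Let $m\ge2$. Fix a point of $U$, and rotate so that $a=\ii$ there. Then
$I_{da(X)}=\alpha(X)J$ for a complex-valued $1$-form $\alpha$, where $\C$
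acts through $I$. Put $N(Y)=(JY)^\perp$, and let $h$ be the second
fundamental form. The normal component of $\nabla_X(I_aY)$ gives
\[
 \alpha(X)N(Y)=h(X,IY)-Ih(X,Y).
\]
Setting $\alpha'(X)=\alpha(X)+\1\alpha(IX)$, we obtain
\[
 \alpha'(X)N(Y)=h(X,IY)+h(IX,Y)-Ih(X,Y)+Ih(IX,IY).
\]
The right hand side is symmetric in $X,Y$. The map $N$ is antilinear, and
its image has complex dimension $m\ge2$. So $\alpha'=0$, that is, $\alpha$ is
complex linear. At each point, $da$ is therefore either zero or surjective.

If $da$ is surjective somewhere, then $P_q=\epsilon$ on an open subset of
$S^2$. Then $P_q=\epsilon|u|^m$, and $\|P_{q+1}\|=\frac{m+1}{m-1}>1$. This
contradicts Theorem \ref{thm:comass}, so $a$ is constant on $U$. The last
assertion follows from Theorem \ref{thm:faces}.
\end{proof}

\section{Calibrations on $SL(n,\HH)$-manifolds}\label{sec:sl}

Let $M$ be an $SL(n,\HH)$-manifold. This means that $M$ is hypercomplex, and
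that its Obata connection (the torsion-free connection preserving $I,J,K$)
preserves a volume form $\mu$. Write $\partial_a$ for the $(1,0)$-part of
$d$ on $(M,I_a)$. A quaternionic Hermitian metric is {\bf HKT} if
$\partial_a\Omega_a=0$. This condition does not depend on $a$ \cite{GP}.

Let $g$ be any quaternionic Hermitian metric, and let $F$ be the function
for which $e^Fg$ has volume form $\mu$. For $0\le i<n$ put
\[
 g_i:=e^{nF/(n+i)}g .
\]
For a harmonic polynomial $P$ of degree $n-i$, let $\psi_P:=*\phi_P$, where
both $*$ and $\phi_P$ are taken with respect to $g_i$. This is a form of
degree $2n+2i$. The Legendre polynomials give the Lagrangian and coisotropic
calibrations of \cite[Theorems 6.1 and 6.4]{GV}, whose closedness in the HKT
case goes back to \cite{V}.

\begin{theorem}\label{thm:sl}
With this notation, the following holds.
\begin{description}
\item[(i)] The comass of $\psi_P$ with respect to $g_i$ equals $\|P\|$ at
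every point. For $\|P\|=1$, the faces of $\psi_P$ are the orthogonal
complements of the faces of $\phi_P$. They are all complex coisotropic,
unless $P$ is a rotation of $\Re(x+\1y)^{n-i}$.
\item[(ii)] The forms $\psi_P$ are closed for all harmonic $P$ of degree
$n-i$ if and only if $g$ satisfies $\partial_a(\Omega_a^i)=0$ for all
$a\in S^2$. In this case $\psi_P$ is a calibration if and only if
$\|P\|\le1$.
\item[(iii)] The condition in (ii) is empty for $i=0$, and holds for all $i$
when $g$ is HKT. For $1\le i\le n-2$ it is equivalent to $g$ being HKT.
\end{description}
\end{theorem}

\begin{proof}
Part (i) is pointwise. It follows from Theorem \ref{thm:comass}, Corollary
\ref{cor:harm} and duality.

For (ii), recall that the harmonic polynomials of degree $n-i$ are spanned
by the real and imaginary parts of $((a'+\1a'')\cdot u)^{n-i}$, with $a',a''$
orthonormal. So the forms $\psi_P$ are spanned by the real and imaginary
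parts of $*\widetilde\Omega_a^{\,n-i}$, where $\widetilde\Omega_a$ is the form
of $g_i$. The invariant forms of type $(2n,2i)$ make up a line. Hence
$*\widetilde\Omega_a^{\,n-i}$ is a nonzero constant multiple of
\[
 \widetilde\Omega_a^{\,n}\wedge\overline{\widetilde\Omega}{}_a^{\,i}
 =\Phi_a\wedge\overline\Omega_a^{\,i},\qquad \Phi_a:=e^{nF}\Omega_a^n .
\]
Two quaternionic Hermitian metrics on a tangent space with the same volume
form differ by an element of $SL(n,\HH)$, and this group fixes $\Omega_a^n$.
So $\Phi_a$ is determined by the hypercomplex structure and $\mu$. It is
therefore Obata-parallel, and hence closed. As $\Phi_a$ is a nowhere zero
$(2n,0)$-form,
\[
 d(\Phi_a\wedge\overline\Omega_a^{\,i})
 =\Phi_a\wedge\overline{\partial_a(\Omega_a^i)}
\]
vanishes exactly when $\partial_a(\Omega_a^i)=0$.

For (iii), write
$\partial_a(\Omega_a^i)=i\,\Omega_a^{i-1}\wedge\partial_a\Omega_a$. By the
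linear Lefschetz theorem, multiplication by $\Omega_a^{i-1}$ is injective on
$(3,0)$-forms when $3+(i-1)\le n$.
\end{proof}

For $i=n-1$, the case of divisors, the HKT hypothesis is thus replaced by
$\partial_a(\Omega_a^{n-1})=0$. This is the quaternionic balanced equation
studied in \cite{FG}. For $i>0$, some hypothesis is needed for any
calibration of the coisotropic subvarieties to exist. The following example
is an instance of the quaternionic double construction of \cite{SV}.

\begin{example}
Equip $\C^2\oplus\C^2$ with $I=\1$ and $J(z,w)=(-\bar w,\bar z)$. Let
$\Gamma$ be the group of the transformations
\[
 (z_1,z_2,w_1,w_2)\mapsto
 (z_1+b_1,\ z_2+\bar b_1z_1+b_2,\ w_1+b_3,\ w_2+b_1w_1+b_4),
\]
where $b_l\in\Z[\1]$. Their linear parts are unipotent and commute with $I$
and $J$. The quotient $M_0$ is an iterated torus bundle, and is a compact
$SL(2,\HH)$-manifold.

Let $D$ be a fibre of $z_1:M_0\to\C/\Z[\1]$. It is a complex hypersurface,
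so it is coisotropic for every quaternionic Hermitian metric. Its class is
Poincar\'e dual to a multiple of
$dz_1\wedge d\bar z_1=d(dz_2-\bar z_1dz_1)$, and the $1$-form in parentheses
is $\Gamma$-invariant. Thus $D$ is homologous to zero over $\R$.

For $0<i<n$, multiply $M_0$ by the flat torus $\HH^{n-2}/\Z^{4n-8}$, and
multiply $D$ by a complex coisotropic subtorus of complex dimension $n+i-3$.
We obtain a compact $SL(n,\HH)$-manifold containing a submanifold of complex
dimension $n+i$ which is coisotropic for the product metrics. Every closed
form has zero integral over this submanifold. It is therefore not calibrated
by any form, in any metric.
\end{example}

{\small
\begin{thebibliography}{AKM}

\bibitem[AKU]{AKU} A. Agrachev, K. Kozhasov, A. Uschmajew,
{\em Chebyshev polynomials and best rank-one approximation ratio},
arXiv:1904.00488.

\bibitem[AKM]{AKM} B. Aslan, S. Karigiannis, J. Madnick,
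{\em Calibrated geometry in hyperk\"ahler cones, 3-Sasakian manifolds, and
twistor spaces}, arXiv:2308.11831.

\bibitem[Ba]{Ba} S. Banach, {\em \"Uber homogene Polynome in $(L^2)$},
Studia Math. 7 (1938), 36--44.

\bibitem[Ber]{Ber} M. Berger, {\em Du c\^ot\'e de chez Pu},
Ann. Sci. \'Ecole Norm. Sup. 5 (1972), 1--44.

\bibitem[BrH]{BrH} R. Bryant, R. Harvey,
{\em Submanifolds in hyper-K\"ahler geometry},
J. Amer. Math. Soc. 2 (1989), 1--31.

\bibitem[CR]{CR} D. Carando, J. T. Rodr\'iguez,
{\em Symmetric multilinear forms on Hilbert spaces: where do they attain
their norm?}, arXiv:1810.09373.

\bibitem[Fu]{Fu} A. Fujiki, {\em On the de Rham cohomology group of a
compact K\"ahler symplectic manifold},
Adv. Stud. Pure Math. 10 (1987), 105--165.

\bibitem[FG]{FG} E. Fusi, G. Gentili,
{\em Special metrics in hypercomplex geometry}, arXiv:2401.13056.

\bibitem[GP]{GP} G. Grantcharov, Y. S. Poon,
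{\em Geometry of hyper-K\"ahler connections with torsion},
Comm. Math. Phys. 213 (2000), 19--37.

\bibitem[GV]{GV} G. Grantcharov, M. Verbitsky,
{\em Calibrations in hyperk\"ahler geometry},
Commun. Contemp. Math. 15 (2013), no. 2, arXiv:1009.1178.

\bibitem[HL]{HL} R. Harvey, H. B. Lawson, {\em Calibrated geometries},
Acta Math. 148 (1982), 47--157.

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky,
{\em Holomorphic Lagrangian fibrations on hypercomplex manifolds},
arXiv:1301.0175.

\bibitem[V]{V} M. Verbitsky, {\em Balanced HKT metrics and strong HKT
metrics on hypercomplex manifolds}, Math. Res. Lett. 16 (2009), 735--752.

\end{thebibliography}
}
\end{document}
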